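\documentclass[aps,pra,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true]{hyperref}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Sharp limits on the capture of an accelerated vortex particle\\ by an inhomogeneous magnetic lens}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the largest probability with which a static axisymmetric lens can capture a free Laguerre-Gaussian packet of finite energy spread into a Landau state. The optimization runs over all axial field profiles in linear optics, with no expansion in the field gradients. For a magnetic lens the mismatch coefficient $r$ obeys the sum rule $\int\ln(1/|r|)\,d\tau\le\pi$, where $\tau$ is the drift length in units of the energy-dependent Rayleigh length, and this is the only restriction. Acceleration relaxes it by a finite factor. For a narrow spectrum the sharp constant is $7\pi/6$ in the nonrelativistic case and tends to $2\pi$ for ultrarelativistic injection. For a flat spectrum we obtain the optimal probability in closed form. The tolerable energy spread falls only as $1/\ln|l|$ with the orbital angular momentum $l$, compared with $|l|^{-1/2}$ for conventional matching at one energy. The underlying probability formula is derived, with an error estimate, from the three-dimensional Schr\"odinger equation.
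\end{abstract}

\maketitle

%==================================================================
\section{Introduction}
%==================================================================
Beams with a helical wave front carry orbital angular momentum (OAM). They were first studied for light \cite{Allen} and are now produced routinely in electron microscopes \cite{Bliokh}. At higher energies they would give access to observables that plane-wave collisions do not probe \cite{Ivanov}. Axisymmetric fields conserve the OAM, so a linear accelerator with solenoidal focusing is the natural route to such energies \cite{Karlovets}. The first step on this route is the transfer of a free Laguerre-Gaussian (LG) packet into a Landau state of the solenoid.

Baturin, Grosman, Sizykh, and Karlovets \cite{Baturin} formulated matching and transport conditions for this transfer and computed the effect of field inhomogeneity on the packet radius to first order. They also showed that a pair of lenses can place the packet directly in a stationary Landau state, and they left a treatment by quantum scattering open. Sizykh \textit{et al.}\ \cite{Sizykh} matched the wave function itself at a hard edge and found that the captured state generally breathes. Arbitrary magnetic profiles have been treated with dynamical invariants and the Ermakov mapping \cite{Melkani,Filina23,Filina25}. Recent work includes relativistic acceleration \cite{Filina26}, the radial electric field \cite{Ding}, and off-axis injection \cite{Huang}.

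These analytic results propagate a state through a \textit{given} lens at \textit{one} longitudinal velocity. A normalizable packet has a spread of velocities, and a round lens is always chromatic \cite{Scherzer}. Electron optics offers lower bounds on the first-order chromatic coefficient \cite{Tretner,Preikszas}. Such bounds do not settle the capture problem, because the energy dependence of one particular beam envelope can be cancelled order by order with linear optics \cite{Balandin,LindstromAdli}. The energy range of these apochromatic lines has been estimated as roughly the inverse chromatic amplitude of the uncorrected line \cite{Lindstrom}. We know of no sharp bound that holds for all lenses.

In this paper we determine the best capture probability over all static round lenses. The main tools come from circuit theory. The parameter of a Gaussian beam transforms as an impedance \cite{Kogelnik}, the bandwidth of an impedance match is limited by the Bode-Fano sum rule \cite{Bode,Fano,Miller}, and ladder networks approach that limit \cite{Darlington,Fano}. Related bandwidth arguments have been applied to optical metalenses \cite{Presutti}. We show that magnetic capture is exactly such a problem, with the initial drift acting as the reactive load. With acceleration the positivity on which the classical proof rests is no longer available. We replace it by a sector estimate, which leads to different sharp constants.

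Section~\ref{sec:model} expresses the capture probability through one function of the energy. Section~\ref{sec:limits} determines which functions can occur and solves the optimization problem. Section~\ref{sec:disc} compares the result with conventional matching. The longer calculations are in the appendices. We set $\hbar$ and the speed of light to unity, take the charge to be $-e<0$, and neglect spin and radiation.

%==================================================================
\section{LG packets in an arbitrary lens: Wave functions and capture probability}
\label{sec:model}
%==================================================================
Near the axis the fields are fixed by two functions, $b(z)=eH_z(0,z)/2$ and the energy gain $V(z)$:
\begin{equation}
e\bm A=b(z)\rho\,\bm e_\phi,\qquad e\varphi=V(z)-\tfrac14V''(z)\rho^2 .
\end{equation}
The nonrelativistic Hamiltonian is
\begin{align}
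\hat H&=\frac{\hat p_z^2}{2m}-V+\hat H_\perp,\nonumber\\
\hat H_\perp&=\frac{\hat p_\perp^2}{2m}+\frac{b\hat L_z}{m}+\left(\frac{b^2}{2m}+\frac{V''}{4}\right)\rho^2 .
\label{eq:H}
\end{align}
Reference~\cite{Baturin} treats a linear $b$ and a quadratic $V$. Here a \textit{lens} is any pair of smooth real functions $b$ and $V\ge0$ such that
\begin{equation}
\begin{aligned}
&b=V=0 &&\text{for } z\le d,\\
&b=b_f>0,\quad V=V_f &&\text{for } z\ge L .
\end{aligned}
\end{equation}
The drift length $d>0$ and the final field $b_f$ are given. The length $L$, the gain $V_f$, and both profiles are free, and $V$ need not be monotonic. We call a lens \textit{magnetic} if $V\equiv0$.

The particle starts at $z=0$ with longitudinal kinetic energy $E$. To cover both kinematic regimes we write
\begin{equation}
T=E+V,\quad p^2=2mT+\nu T^2,\quad W=m+\nu T,
\end{equation}
with $\nu=0$ in the nonrelativistic theory and $\nu=1$ in the relativistic one. The values of $p$ before and after the lens are $p_0$ and $p_f$. In linear optics each energy component has the form $p^{-1/2}e^{i\int p\,dz}\chi$, where \cite{Filina26,Ding}
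\begin{equation}
2ip\,\partial_z\chi=\left[\hat p_\perp^2+2b\hat L_z+\left(b^2+\tfrac12WV''\right)\rho^2\right]\chi .
\label{eq:env}
\end{equation}

For $\re a>0$ define the normalized LG function
\begin{equation}
\psi_{nl}[a]\propto\rho^{|l|}\mathcal L_n^{|l|}(\rho^2\re a)\,e^{-a\rho^2/2+il\phi}.
\end{equation}
It is well known that $\psi_{nl}[a(z)]$, multiplied by a Gouy phase, solves Eq.~\eqref{eq:env} when $ipa'=a^2-b^2-WV''/2$ \cite{Melkani,Filina26,Ding}. Setting $a=-ipu'/u$ and using Picht's substitution $u=R/\sqrt p$ \cite{Hawkes}, we get
\begin{equation}
R''+QR=0,
\label{eq:ray}
\end{equation}
with
\begin{equation}
Q=\frac{b^2}{p^2}+qV'^2,\qquad q(T)=\frac{\nu}{4p^2}+\frac{3m^2}{4p^4}.
\label{eq:Q}
\end{equation}
The Wronskian $\im(R'R^*)$ is constant, so $\re a=p\im(R'R^*)/|R|^2$ stays positive and finite. The same is true of $\langle\rho^2\rangle=(2n+|l|+1)/\re a$. Thus, as in Refs.~\cite{Sizykh,Filina23}, no separate transport condition arises. What remains to be found is the population of the desired Landau state.

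The incoming transverse state is $\psi_{nl}[1/\sigma^2]$, with its waist at $z=0$. The target is the Landau state $\psi_{n'l}[b_f]$ at $z\ge L$. We label the energy by
\begin{equation}
\tau=\frac{d}{p_0\sigma^2},
\label{eq:tau}
\end{equation}
the ratio of the drift length to the Rayleigh length. In the notation of Ref.~\cite{Baturin} this is $t_1/t_d$.

From now on $R$ is the solution of Eq.~\eqref{eq:ray} that equals $e^{ib_fz/p_f}$ for $z\ge L$. It describes the Landau state propagated backward. Put $N=-R/R'$. In the drift $N(0)=N(d)+d$, and we define
\begin{equation}
Z=\frac{1}{\sigma^2a(0)}=-i\tau\left[1+\frac{N(d)}{d}\right],\qquad r=\frac{Z-1}{Z+1}.
\label{eq:Z}
\end{equation}
The evolution \eqref{eq:env} is unitary, so the capture probability at fixed energy is the squared overlap of $\psi_{nl}[1/\sigma^2]$ and $\psi_{n'l}[a(0)]$. This is a standard $SU(1,1)$ matrix element \cite{Malkin,Perelomov}:
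\begin{align}
\Phi={}&\frac{n_<!\,(n_>+|l|)!}{n_>!\,(n_<+|l|)!}\,|r|^{2|n-n'|}\left(1-|r|^2\right)^{|l|+1}\nonumber\\
&\times\left[P_{n_<}^{(|n-n'|,|l|)}\!\left(1-2|r|^2\right)\right]^2 .
\label{eq:Phi}
\end{align}
Here $n_<$ and $n_>$ are the smaller and the larger of $n$ and $n'$, and $P_k^{(\cdot,\cdot)}$ is a Jacobi polynomial. We regard $\Phi$ as a continuous function of the \textit{matching depth}
\begin{equation}
\xi(\tau)=\ln\frac1{|r(\tau)|}\in[0,\infty].
\end{equation}
Capture is certain only if the two LG functions coincide, that is, if $n=n'$ and $\xi=\infty$.

Let $w(\tau)$ be the normalized spectrum of the packet, supported in an interval $I=[\tau_1,\tau_2]\subset(0,\infty)$. The total capture probability is
\begin{equation}
\mathcal P=\int_I w(\tau)\,\Phi\big(\xi(\tau)\big)\,d\tau .
\label{eq:P}
\end{equation}

The variables in the Hamiltonian \eqref{eq:H} do not separate, so Eq.~\eqref{eq:P} needs a justification. The dilation
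\begin{equation}
b(z)\to\epsilon b(\epsilon z),\quad V(z)\to V(\epsilon z),\quad\sigma^2\to\sigma^2/\epsilon
\label{eq:dil}
\end{equation}
leaves $\tau$, $r$, and the relative variation of the fields unchanged. It multiplies $1/(p_0d)$ by $\epsilon$. In Appendix~\ref{app:3d} we prove that \textit{for every lens and every smooth energy amplitude of compact support, the Landau population given by the full Schr\"odinger equation is $\mathcal P+\mathcal O(\epsilon)$.} The small parameter is therefore the de Broglie wavelength in units of the size of the setup, and the inhomogeneity may be strong.

%==================================================================
\section{Conditions for the capture}
\label{sec:limits}
%==================================================================
We continue $r$ to complex $\tau$ and use the following standard fact \cite{Garnett}. If $r\not\equiv0$ is analytic and $|r|\le1$ in a half-plane, then $\ln(1/|r|)$ at an interior point is at least the Poisson integral of its boundary values.

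\subsection{Magnetic lens}
\label{sec:mag}
For $V\equiv0$ we have $Q=\lambda^2b^2$ with $\lambda=1/p_0=\tau\sigma^2/d$, for either value of $\nu$. The solution $R$ is entire in $\lambda$. For $\im\lambda>0$ it decays as $z\to\infty$. Multiplying Eq.~\eqref{eq:ray} by $R^*$ and integrating by parts gives
\begin{equation}
\re\frac{R'R^*}{i\lambda}\bigg|_{z=d}=\im\lambda\int_d^\infty\!\left(b^2|R|^2+\frac{|R'|^2}{|\lambda|^2}\right)dz>0 .
\end{equation}
Hence $\re a(d)>0$. Since $Z=-i\tau+1/[\sigma^2a(d)]$, we obtain
\begin{equation}
\re Z>\im\tau\qquad(\im\tau>0).
\end{equation}
So $r$ is analytic with $|r|<1$ in the upper half-plane, and $|r(iy)|\ge(y-1)/(y+1)$ for $y>1$. On the real axis $r$ is continuous away from the origin, and $r(-\tau)=r(\tau)^*$. The Poisson inequality reads
\begin{equation}
\frac2\pi\int_0^\infty\frac{y\,\xi(\tau)}{\tau^2+y^2}\,d\tau\le\ln\frac{y+1}{y-1}.
\end{equation}
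We multiply by $y$ and let $y\to\infty$. Monotone convergence gives the \textit{capture sum rule}
\begin{equation}
\int_0^\infty\xi(\tau)\,d\tau\le\pi ,
\label{eq:sum}
\end{equation}
valid for every magnetic lens.

To see that there is no other restriction, follow $Z(z)=1/[\sigma^2a(z)]$ backward along the axis. A drift of length $\alpha d$ adds $-i\alpha\tau$ to $Z$. A thin solenoid with $\int b^2dz=\alpha d/\sigma^4$ adds $-i\alpha\tau$ to $1/Z$. A final homogeneous field $b$ supplies the constant $Z=1/(\sigma^2b)$. A chain of these elements therefore produces the continued fraction
\begin{equation}
Z=Z_1,\qquad Z_j=-i(\alpha_jx+\beta_j)+\frac1{Z_{j+1}},
\label{eq:ladder}
\end{equation}
$j=1,\dots,K$, with $x=\tau$, $\alpha_j>0$, $\beta_j=0$, and a constant $Z_{K+1}>0$.

Appendix~\ref{app:ladder} proves the following \textit{ladder property}. Any continuous $\xi_0(x)\ge0$ of compact support can be approximated, locally uniformly and in $L^1(\mathbb R)$, by the depths $\xi$ of fractions \eqref{eq:ladder} with $\alpha_j>0$, real $\beta_j$, and
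\begin{equation}
\alpha_1=2\pi\bigg/\int_{-\infty}^\infty\xi\,dx .
\label{eq:alpha1}
\end{equation}
If $\xi_0$ is even, all $\beta_j$ can be taken to be zero.

Now let $\xi_0\ge0$ be continuous on $I$ with $\int_I\xi_0\,d\tau<\pi$. We extend it to an even function of compact support with total integral below $2\pi$. A close enough approximant has $\alpha_1>1$, so its first drift contains the prescribed one.

We replace each thin solenoid by a short smooth one with the same $\int b^2dz$ and smooth the last edge. The transfer matrices converge uniformly on $I$ as these lengths shrink. Finally, we change the last homogeneous field slowly to $b_f$. By the Liouville-Green estimate \cite{Olver}, a taper of length $\Delta z$ alters $Z$ by $\mathcal O(1/\Delta z)$, uniformly on $I$. The case of equality in the integral follows by scaling $\xi_0$ down slightly.

Thus \textit{a continuous function $\xi_0\ge0$ on $I$ is a uniform limit of matching depths of magnetic lenses if and only if $\int_I\xi_0\,d\tau\le\pi$.}

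\subsection{Accelerating lens}
\label{sec:acc}
The electric part of $Q$ contains $1/p^4$, whose imaginary part changes sign in the upper half-plane of $\tau$. We therefore work in the sector $0<\arg\tau<\pi/4$. Put $\theta_0=2\arg\tau$ and
\begin{equation}
\theta(z)=-\arg p^2,\qquad p^2=p_0^2+2W_0V+\nu V^2,
\end{equation}
where $W_0=(m^2+\nu p_0^2)^{1/2}$ and square roots are principal. Since $V\ge0$, we have $0<\theta(z)\le\theta_0<\pi/2$. Hence $R$ is analytic in $\tau$ and decays as $z\to\infty$. Also $\im Q\ge0$, with strict inequality for $z\ge L$.

For a real function $g(z)$ consider $J=\im(e^{-ig}R'R^*)$. Equation~\eqref{eq:ray} gives
\begin{align}
-J'={}&\sin g\,|R'|^2+\im(e^{-ig}Q)\,|R|^2\nonumber\\
&+g'\re(e^{-ig}R'R^*).
\label{eq:J}
\end{align}
Taking $g=0$ and integrating from $d$ to infinity shows that $0<\arg N(d)<\pi$. Next suppose that $0<g\le\theta$ and
\begin{equation}
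g'^2\le V'^2\sin g\left[\frac{\nu\sin(\theta-g)}{|p|^2}+\frac{3m^2\sin(2\theta-g)}{|p|^4}\right].
\label{eq:adm}
\end{equation}
We call such an angle \textit{admissible}. The right-hand side of Eq.~\eqref{eq:adm} is at most $4\sin g\,\im(e^{-ig}Q)$, because the magnetic term is nonnegative. So the quadratic form \eqref{eq:J} is nonnegative and $J(d)\ge0$. With $g_0=g(d)$ this means
\begin{equation}
0<\arg N(d)\le\pi-g_0 .
\label{eq:cone}
\end{equation}

Equation~\eqref{eq:cone} has two consequences for Eq.~\eqref{eq:Z}. First, $\arg Z$ lies between $(\theta_0-\pi)/2$ and $(\theta_0+\pi)/2-g_0$, so $|r|<1$ whenever $g_0\ge\theta_0/2$. Second, the point $-1$ is at the distance $\sin g_0$ from the sector \eqref{eq:cone}, so
\begin{equation}
|Z|\ge|\tau|\sin g_0 .
\label{eq:Zlow}
\end{equation}

Appendix~\ref{app:angles} shows that the following angles are admissible for every lens:
\begin{equation}
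g=\begin{cases}\arcsin\left(\tfrac67\sin\theta\right),&\nu=0,\\[2pt] \theta/2,&\nu=1.\end{cases}
\label{eq:g}
\end{equation}
Both satisfy $g\ge\theta/2$, so $|r|<1$ in the whole sector.

Let $\tau_c=\sqrt{\tau_1\tau_2}$. We map the sector onto a half-plane by $\tau\mapsto\tau^4$ and apply the Poisson inequality at $\tau_ce^{i\theta_0/2}$. On the positive real axis the Poisson measure is
\begin{equation}
\frac1\pi\,\frac{\sin2\theta_0}{\sinh^2[2\ln(\tau/\tau_c)]+\sin^2\theta_0}\,\frac{d\tau}\tau .
\end{equation}
On $I$ the hyperbolic sine is bounded in modulus by $\delta=(\tau_2/\tau_1-\tau_1/\tau_2)/2$, which for a narrow spectrum is the relative momentum spread. At the interior point we use Eq.~\eqref{eq:Zlow} and $\ln(1/|r|)\le2\artanh(1/|Z|)$. The rest of the boundary contributes a nonnegative amount. We find that every lens obeys
\begin{equation}
\int_I\xi\,d\tau\le\pi\tau_2\,\frac{\delta^2+\sin^2\theta_0}{\sin\theta_0\cos\theta_0}\,\artanh\frac1{\tau_c\sin g_0}
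\label{eq:finite}
\end{equation}
for every $\theta_0\in(0,\pi/2)$ and every admissible angle with $\tau_c\sin g_0>1$.

In practice the relative spread is small and the drift is many Rayleigh lengths long. We therefore define the \textit{narrow-band limit} by $\tau_c\to\infty$, with the central energy $E_c$ fixed and $x=\tau-\tau_c$ confined to a fixed interval. In this limit $\delta\to0$, and the right-hand side of Eq.~\eqref{eq:finite} tends to $\pi\tan\theta_0/\sin g_0$. The best constant comes from small $\theta_0$.

For small angles $\theta\simeq\eta\,\Theta(T)$, where $\eta=-\im E$ and $\Theta=2W/p^2$. Equality in Eq.~\eqref{eq:adm} for $g=\eta G(T)$ then requires
\begin{equation}
G_T^2=4G\,(-q_T-qG),
\label{eq:HJ}
\end{equation}
where the subscript denotes a derivative. We write $G=c\,\Theta$ and take $G$ decreasing. For $\nu=0$ we have $\Theta=1/T$ and $q=3/(16T^2)$, and Eq.~\eqref{eq:HJ} is solved by $c=6/7$. For $\nu=1$ it becomes, with $\gamma=W/m$,
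\begin{equation}
(\gamma^2-1)\frac{dc}{d\gamma}=\frac{\gamma^2+1}{\gamma}\,c-\sqrt{c\left[\gamma^2+5-(\gamma^2+2)c\right]}.
\label{eq:ode}
\end{equation}
Appendix~\ref{app:angles} shows that exactly one solution stays in $[1/2,1]$ for all $\gamma>1$. It tends to $6/7$ as $\gamma\to1$ and to $1/2$ as $\gamma\to\infty$.

The same appendix shows that for any $\kappa\in(0,1)$ the angle $g=\kappa\eta G$ is admissible when $\theta_0$ is small, uniformly over all lenses. For this angle $g_0/\theta_0\to\kappa c(\gamma_c)$, where $\gamma_c=1+E_c/m$. We use it for $\nu=1$ and Eq.~\eqref{eq:g} for $\nu=0$. Letting $\theta_0\to0$ and then $\kappa\to1$, we arrive at the \textit{sum rule with acceleration},
\begin{equation}
\lim_{\tau_c\to\infty}\,\sup_{\text{lenses}}\int_I\xi\,d\tau=\frac\pi c=
\begin{cases}7\pi/6,&\nu=0,\\ \pi/c(\gamma_c),&\nu=1.\end{cases}
\label{eq:sumacc}
\end{equation}

The argument above gives the upper bound in Eq.~\eqref{eq:sumacc}. Appendix~\ref{app:opt} gives the lower bound in a stronger form: \textit{in the narrow-band limit, every continuous $\xi_0(x)\ge0$ with $\int_I\xi_0\,dx\le\pi/c$ is a uniform limit of matching depths.} For $\nu=0$ the lenses that achieve this begin with the purely electric section
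\begin{equation}
E_c+V(z)=E_c\left[1+\frac{7(z-d)}{4d}\right]^{8/7},
\label{eq:profile}
\end{equation}
which is followed by a chain of solenoids.

\subsection{Maximal capture probability}
For a given budget $\Lambda$ define
\begin{equation}
\mathcal P_{\max}(\Lambda)=\sup\left\{\int_Iw\,\Phi(\xi)\,d\tau:\ \xi\ge0,\ \int_I\xi\,d\tau\le\Lambda\right\}.
\label{eq:Pmax}
\end{equation}
Since $\Phi$ is bounded and continuous, it suffices to take continuous $\xi$. Rescaling $\xi$ shows that $\mathcal P_{\max}$ is continuous in $\Lambda>0$. The sum rules and their converses now give the main result, valid for any $n$, $n'$, $l$, and $w$.

\textit{The supremum of the capture probability \eqref{eq:P} over all magnetic lenses equals $\mathcal P_{\max}(\pi)$. In the narrow-band limit, with $w$ a fixed function of $x$, the supremum over all lenses tends to $\mathcal P_{\max}(\pi/c)$.}

Consider $n=n'=0$ and a flat spectrum of width $\Delta\tau=\tau_2-\tau_1$. Then $\Phi=(1-e^{-2\xi})^{|l|+1}$. This function is increasing, convex for $e^{2\xi}<|l|+1$, and concave beyond that point. Its least concave majorant is linear from the origin to the tangent point $\xi_l$ and equals $\Phi$ afterwards. Here $\xi_l=0$ for $l=0$, and otherwise $\xi_l$ is the positive root of
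\begin{equation}
e^{2\xi_l}-1=2(|l|+1)\,\xi_l .
\label{eq:xil}
\end{equation}
Jensen's inequality bounds $\mathcal P_{\max}$ by the value of the majorant at $\Lambda/\Delta\tau$. The bound is attained by a constant $\xi$ if $\Lambda/\Delta\tau\ge\xi_l$. Otherwise it is attained by $\xi=\xi_l$ on a subinterval of length $\Lambda/\xi_l$ and $\xi=0$ elsewhere. Therefore
\begin{equation}
\mathcal P_{\max}=\begin{cases}
\left(1-e^{-2\Lambda/\Delta\tau}\right)^{|l|+1},&\xi_l\Delta\tau\le\Lambda,\\[4pt]
\dfrac{\Lambda}{\xi_l\Delta\tau}\left(1-e^{-2\xi_l}\right)^{|l|+1},&\xi_l\Delta\tau\ge\Lambda.
\end{cases}
\label{eq:flat}
\end{equation}
In the second regime the best strategy is to give up part of the spectrum and match the rest well.

%==================================================================
\section{Discussion}
\label{sec:disc}
%==================================================================
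The direct capture described in Refs.~\cite{Baturin,Filina23} corresponds to $r=0$. By Eqs.~\eqref{eq:sum} and \eqref{eq:finite}, this cannot hold on an interval of energies. The size of the unavoidable loss is set by the parameter
\begin{equation}
\Delta\tau\simeq\frac{d}{p_0\sigma^2}\,\frac{\Delta p_0}{p_0},
\end{equation}
and it does not depend on the final magnetic field.

As a conventional design, take a thin solenoid at $z=d$ that flattens the wave front at $\tau=\tau_c$, followed by a solenoid matched to the packet size. The rules of Sec.~\ref{sec:mag} give $Z=-i\tau+(1+\tau_c^2)/(1-i\tau)$, and so
\begin{equation}
\frac{|r|^2}{1-|r|^2}=\frac{(\tau^2-\tau_c^2)^2}{4(1+\tau_c^2)}\longrightarrow x^2
\end{equation}
in the narrow-band limit. This lens already saturates the sum rule, since $\int\frac12\ln(1+x^{-2})\,dx=\pi$. It distributes the budget poorly, however. For $n=n'=0$ it has $\Phi=(1+x^2)^{-|l|-1}$.

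For small $\Delta\tau$ the conventional lens loses the fraction $(|l|+1)\Delta\tau^2/12$. The optimal loss is exponentially small, $(|l|+1)e^{-2\Lambda/\Delta\tau}$. For a fixed required probability $\mathcal P<1$ and large OAM, the conventional lens needs $\Delta\tau=\mathcal O(|l|^{-1/2})$. Since $2\xi_l\sim\ln|l|$, Eq.~\eqref{eq:flat} needs only
\begin{equation}
\Delta\tau\sim\frac{2\Lambda}{\mathcal P\ln|l|}.
\end{equation}
Table~\ref{tab} compares the two for a broad spectrum.

\begin{table}[b]
\caption{The product $\mathcal P\Delta\tau$ for $n=n'=0$ and a flat spectrum with $1\ll\Delta\tau\ll\tau_c$. The first row is $\int(1+x^2)^{-|l|-1}dx$. The second is Eq.~\eqref{eq:flat} with $\Lambda=\pi$. Optimal acceleration multiplies the second row by $1/c$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$|l|$&0&1&10&100&1000\\ \hline
Conventional lens&3.14&1.57&0.55&0.18&0.056\\
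Best magnetic lens&6.28&2.56&1.29&0.83&0.62
\end{tabular}
\end{ruledtabular}
\end{table}

As an example, take 10 keV electrons with $\sigma=3$ nm, $d=5$ cm, a flat spectrum 20 eV wide, and $|l|=1$. Then $\tau_c\approx1.1\times10^4$ and $\Delta\tau\approx11$. The conventional lens captures $14\%$ of the particles. The limit is $24\%$ for a magnetic lens and $28\%$ with nonrelativistic acceleration. Equation~\eqref{eq:finite} with $\sin\theta_0=0.04$ exceeds $7\pi/6$ by only about $0.2\%$ here, so the narrow-band bound is accurate. Further gains require a shorter drift, a wider waist, or a narrower spectrum.

The results have the following scope. They concern static round fields, a field-free drift, and a waist that is the same at all energies. As in Ref.~\cite{Baturin}, the accelerating field is modeled as static, so focusing that depends on the arrival time is not covered. The supremum is taken within linear optics. The error estimate of Appendix~\ref{app:3d} holds for each fixed lens, but it is not uniform over lenses. For $\nu=1$ we take Eq.~\eqref{eq:env} as the starting point, without an error estimate. With acceleration, the bound \eqref{eq:finite} holds at finite bandwidth, but sharpness is proved only in the narrow-band limit. Finally, approaching the optimum may require many elements, strong fields, and a large energy gain. Technical constraints on these can only lower the attainable probability.

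%==================================================================
\section{Conclusion}
%==================================================================
We have found necessary and sufficient conditions for a static round lens to approach a prescribed capture efficiency across the spectrum of a vortex packet. They reduce to one integral constraint on the matching depth. Its sharp constant is $\pi$ for magnetic lenses at any bandwidth. For accelerating lenses and a narrow spectrum it is $7\pi/6$ in the nonrelativistic theory and $\pi/c(\gamma_c)\le2\pi$ in the relativistic one. The optimal probability is given by Eqs.~\eqref{eq:Pmax} and \eqref{eq:flat}, and the proofs construct lenses that approach it. The sharp broadband constant with acceleration, and the optimum under a bound on the field strength, remain open.

\appendix

%==================================================================
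\section{Comparison with the full Schr\"odinger equation}
\label{app:3d}
%==================================================================
We use the usual semiclassical strategy of an approximate solution combined with Duhamel's formula \cite{Hagedorn}. After the dilation \eqref{eq:dil}, we take $\epsilon z$, $\epsilon t$, and $\sqrt\epsilon\rho$ as the new $z$, $t$, and $\rho$. The exact equation becomes
\begin{equation}
i\epsilon\,\partial_t\Psi=\hat H_\epsilon\Psi,\qquad\hat H_\epsilon=-\frac{\epsilon^2\partial_z^2}{2m}-V+\epsilon\hat H_\perp .
\end{equation}
At fixed $l$ the potential is bounded below by $-\text{const}\,(1+\rho^2)$. So $\hat H_\epsilon$ is essentially self-adjoint by the Faris-Lavine theorem \cite{ReedSimon}.

Let $f(E)$ be smooth and normalized, with compact support in $E>0$, and let $w\,|d\tau|=|f|^2dE$. The initial state is
\begin{equation}
\Psi(0)=\psi_{nl}[1/\sigma^2]\int f\sqrt{\frac m{2\pi\epsilon p_0}}\,e^{ip_0z/\epsilon}\,dE .
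\end{equation}
Put $S=\int_0^zp\,dz$, so that $t_E(z)=\partial_ES$ is the classical time of flight. Fix any time $t_*$ that exceeds $t_E(L)$ on the support of $f$. Let $\zeta(z)$ be a smooth cutoff of compact support, equal to one near all points with $0\le t_E(z)\le t_*$ for some such $E$. Let $\chi_E$ solve Eq.~\eqref{eq:env} with $\chi_E(0)=\psi_{nl}[1/\sigma^2]$. Define
\begin{equation}
\Psi_a=\frac{\zeta}{\sqrt{2\pi\epsilon}}\int e^{i(S-Et)/\epsilon}A\,dE,\qquad A=f\sqrt{\frac mp}\,\chi_E .
\label{eq:app}
\end{equation}
The amplitude $A$ does not depend on $\epsilon$. It is a smooth function of $E$ and $z$ whose values are rapidly decreasing functions of $\rho$.

\textit{Residual.} For $0\le t\le t_*$ the phase has no stationary point in $E$ on the support of $\zeta'$. Repeated integration by parts shows that the terms with $\zeta'$ and $\zeta''$ are $\mathcal O(\epsilon^\infty)$. By Eq.~\eqref{eq:env}, the remaining part $\Delta$ of $(\hat H_\epsilon-i\epsilon\partial_t)\Psi_a$ is Eq.~\eqref{eq:app} with $A$ replaced by $-\epsilon^2\partial_z^2A/2m$. Plancherel's theorem in $t$ at fixed $z$ gives
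\begin{equation}
\int\|\Delta\|^2dt=\frac{\epsilon^4}{4m^2}\iint\zeta^2\|\partial_z^2A\|_\perp^2\,dE\,dz=\mathcal O(\epsilon^4),
\end{equation}
where $\|\cdot\|_\perp$ is the transverse norm. The Cauchy-Schwarz inequality then yields $\epsilon^{-1}\int_0^{t_*}\|\Delta\|\,dt=\mathcal O(\epsilon)$.

\textit{Initial state.} For $|z|\ge d/2$ both $\Psi(0)$ and $\Psi_a(0)$ have norm $\mathcal O(\epsilon^\infty)$. We may assume $\zeta=1$ for $|z|\le d/2$. There $S=p_0z$, and $\chi_E(z)-\chi_E(0)$ is $z$ times a smooth function. Two integrations by parts give
\begin{equation}
\|\Psi(0)-\Psi_a(0)\|_\perp\le\frac{\text{const}\,|z|}{\sqrt\epsilon\,(1+|z|/\epsilon)^2}.
\end{equation}
The $L^2$ norm of this bound in $z$ is $\mathcal O(\epsilon)$. Duhamel's formula now gives $\|\Psi(t_*)-\Psi_a(t_*)\|=\mathcal O(\epsilon)$.

\textit{Final state.} At $t_*$ the part of $\Psi_a$ with $z\le L$ is $\mathcal O(\epsilon^\infty)$. For $z\ge L$ the projection of $\chi_E$ on the Landau state of transverse energy $E_\perp$ is $B(E)e^{-imE_\perp(z-L)/p_f}$, with $|B|^2=\Phi$. The projection of $\Psi_a$ is thus a Fourier integral in $z$ with wave number $k/\epsilon$, where $k=p_f-\epsilon mE_\perp/p_f$. Removing $\zeta$ and extending this integral to all $z$ costs $\mathcal O(\epsilon^\infty)$, again because the phase is not stationary in the added region. Since $dk/dE=(m/p_f)[1+\mathcal O(\epsilon)]$, Plancherel's theorem gives the population $\int|f|^2\Phi\,dE+\mathcal O(\epsilon)$, as claimed.

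%==================================================================
\section{Construction of the ladder}
\label{app:ladder}
%==================================================================
The algebraic step below is Darlington's ladder synthesis \cite{Darlington}. We include the proof because we also need complex coefficients.

Choose $X$ so that $(-X,X)$ contains the support of $\xi_0$ and the compact set of interest. Fix a small $\varepsilon_1>0$. By the Weierstrass theorem there are a real polynomial $u$ and a number $\varepsilon_2>0$ such that $u^2+\varepsilon_2$ is as close as we wish to $1/(e^{2(\xi_0+\varepsilon_1)}-1)$ on $[-X,X]$. For $K>\deg u$ put
\begin{equation}
h=u^2+\varepsilon_2+(x/X)^{2K},\qquad\xi=\tfrac12\ln(1+1/h).
\end{equation}
As $K\to\infty$, the last term of $h$ tends to zero locally uniformly in $(-X,X)$, while $\xi$ stays bounded. The integral of $\xi$ over $|x|>X$ is at most $X/(2K-1)$. So $\xi$ approximates $\xi_0$ in both required senses. If $\xi_0$ is even, we take $u$ even.

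Let $s=-ix$. For real $x$ we factor $h=|F_-(s)|^2$ and $1+h=|F_+(s)|^2$. The polynomials $F_\pm$ have degree $K$, zeros only in $\re s<0$, and the same positive leading coefficient. Then $r=F_-/F_+$ has depth $\xi$, has no zeros or poles in $\re s\ge0$, and tends to $1$ at infinity. By the maximum principle $|r|<1$ for $\re s\ge0$. Hence
\begin{equation}
Z=\frac{A_0}{A_1},\qquad A_0=F_++F_-,\quad A_1=F_+-F_-,
\end{equation}
has a positive real part there and a pole at infinity. Positivity forces this pole to be simple, $Z=\alpha_1s+\mathcal O(1)$ with $\alpha_1>0$. The Poisson formula for the bounded harmonic function $\ln|r|$, evaluated at real $s\to\infty$, gives Eq.~\eqref{eq:alpha1}.

On the imaginary axis $\re(A_0A_1^*)=1$. We divide with remainder,
\begin{equation}
A_0=(\alpha_1s+e_1)A_1+A_2,\qquad\deg A_2\le K-2 .
\end{equation}
If $K\ge2$, then $\re Z=|A_1|^{-2}$ tends to zero along the axis. So $e_1=-i\beta_1$ is imaginary, and $\re(A_2A_1^*)=1$ on the axis. The function $A_2/A_1$ is analytic and bounded for $\re s\ge0$. Its real part is positive on the axis and therefore inside. Hence $Z_2=A_1/A_2$ has the same properties as $Z$, with the degree lowered by one.

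We repeat the division. At the last step the denominator $A_K$ is constant, and the real part of $e_K$ is $|A_K|^{-2}>0$. This number is $1/Z_{K+1}$, and Eq.~\eqref{eq:ladder} follows. For even $h$ all the polynomials in $s$ are real, so every $\beta_j$ vanishes.

%==================================================================
\section{Admissible angles}
\label{app:angles}
%==================================================================
\textit{Nonrelativistic case.} Here $\theta'=-2mV'\sin\theta/|p|^2$. Condition \eqref{eq:adm} holds if
\begin{equation}
4\,(dg/d\theta)^2\sin^2\theta\le3\sin g\,\sin(2\theta-g).
\label{eq:nr}
\end{equation}
Take $\sin g=\frac67\sin\theta$ and put $y=\cos^2\theta$. Then $(dg/d\theta)^2=36y/(13+36y)$. Since $\cos g\ge\cos\theta$,
\begin{equation}
\frac{\sin(2\theta-g)}{\sin\theta}\ge2y-\frac67(2y-1)=\frac27(y+3).
\end{equation}
So Eq.~\eqref{eq:nr} follows from
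\begin{equation}
(y+3)(13+36y)-196y=(1-y)(39-36y)\ge0 .
\end{equation}
Also $g\ge\theta/2$, because $\sin(\theta/2)\le\sin\theta/\sqrt2$ for $\theta\le\pi/2$.

\textit{Relativistic case, finite angles.} Set $m=1$ and write $W=\gamma-i\eta$ with real $\gamma(z)$ and constant $\eta>0$. From $\theta'=-2V'\im(W/p^2)$ and $\sin\theta=2\gamma\eta/|p|^2$ we get
\begin{equation}
\theta'=-\frac{V'U\sin\theta}{\gamma|p|^2},\qquad U=|W|^2+1 .
\end{equation}
We also have $2\gamma^2=U+|p|^2\cos\theta$. For $g=\theta/2$, condition \eqref{eq:adm} therefore holds if
\begin{equation}
\frac{(1+\cos\theta)\,U^2}{U+|p|^2\cos\theta}\le|p|^2+3+6\cos\theta .
\end{equation}
The left-hand side increases with $U$, and $U\le|p|^2+2$. So it is at most
\begin{equation}
(|p|^2+2)\left[1+\frac{2\cos\theta}{2+|p|^2(1+\cos\theta)}\right].
\end{equation}
This does not exceed $|p|^2+2+2\cos\theta$, which proves the condition.

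\textit{The function $c(\gamma)$.} For $0<c\le1$ the right-hand side of Eq.~\eqref{eq:ode} has the sign of $c-c_0(\gamma)$, where
\begin{equation}
c_0=\frac{\gamma^2+5}{2\gamma^2+4+\gamma^{-2}}\in\left(\tfrac12,1\right).
\end{equation}
The strip $1/2\le c\le1$ is thus invariant as $\gamma$ decreases. Solutions started in the strip at larger and larger $\gamma$ have a locally uniformly convergent subsequence. Its limit is a solution on $(1,\infty)$.

For uniqueness put $y=\sqrt c$, so that
\begin{equation}
2(\gamma^2-1)\frac{dy}{d\gamma}=\frac{\gamma^2+1}\gamma\,y-\sqrt{\gamma^2+5-(\gamma^2+2)y^2}.
\end{equation}
The right-hand side has slope at least $\gamma+1/\gamma$ in $y$. The difference of two distinct solutions therefore grows at least as $(\gamma-1/\gamma)^{1/2}$, and only one of them can stay in the strip.

The existence argument also applies to any narrower strip that contains $c_0$ on a half-line. Since $c_0\to1/2$, this gives $c\to1/2$ at infinity. As $\gamma$ decreases to $1$, the solution is driven toward $c_0$, and $\int d\gamma/(\gamma^2-1)$ diverges. Hence $c\to c_0(1)=6/7$.

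\textit{Relativistic case, small angles.} Fix $\kappa\in(0,1)$ and take $g=\kappa\eta G(\gamma)$ with $\gamma=\re W\ge\re W_0$. As $\theta_0\to0$ at fixed $E_c$, we have $\eta\to0$ and $\re W_0\to\gamma_c>1$. Uniformly in $\gamma\ge\re W_0$,
\begin{equation}
|p|^2=(\gamma^2-1)[1+o(1)],\quad\theta=\eta\,\Theta(\gamma)[1+o(1)].
\end{equation}
Since $\kappa c\le\kappa<1$, we have $g<\theta$. Each sine in Eq.~\eqref{eq:adm} equals its leading term up to a uniform factor $1+o(1)$. By Eq.~\eqref{eq:HJ}, the right-hand side of Eq.~\eqref{eq:adm} is then
\begin{align}
&4\kappa\eta^2V'^2G\,(-q_T-\kappa qG)[1+o(1)]\nonumber\\
&\qquad\ge\kappa\eta^2V'^2G_T^2\,[1+o(1)].
\end{align}
The left-hand side is $\kappa^2\eta^2V'^2G_T^2$. So $g$ is admissible for all $\theta_0$ below a threshold that depends only on $\kappa$ and $E_c$.

%==================================================================
\section{Accelerating lenses that reach the limit}
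\label{app:opt}
%==================================================================
By the scale invariance \eqref{eq:dil} we may keep $d$ fixed as $\tau_c\to\infty$. The lens consists of a front section that does not depend on $\tau_c$ and a magnetic rear section.

\textit{Action of the front section.} Let $R_0$ be the real solution of Eq.~\eqref{eq:ray} at $E=E_c$ with $R_0(0)=0$ and $R_0'(0)=1$. Suppose that it vanishes again at a point $z_1$ where $b=V'=0$. Define $\mu=R_0'(z_1)^2$ and the chromatic coefficient
\begin{equation}
C=-\frac1{\Theta(E_c)}\int_0^{z_1}\partial_EQ\;R_0^2\,dz .
\end{equation}
We have $E-E_c=-2x/[\Theta(E_c)\tau_c]+\mathcal O(\tau_c^{-2})$. Assume $N(z_1)=\mathcal O(1/\tau_c)$ and normalize $R'(z_1)=R_0'(z_1)$. Then $R$ and $R'$ differ from $R_0$ and $R_0'$ by $\mathcal O(1/\tau_c)$ on $[0,z_1]$. Integrating $(RR_0'-R'R_0)'=[Q(E)-Q(E_c)]RR_0$ gives $N(0)=\mu N(z_1)+2Cx/\tau_c+\mathcal O(\tau_c^{-2})$. In terms of $\tilde Z(z)=-i\tau_c\mu N(z)/d$,
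\begin{equation}
Z=-2i\,\frac Cd\,x+\tilde Z(z_1)+\mathcal O(1/\tau_c).
\label{eq:front}
\end{equation}

\textit{A front section with $C$ close to $cd$.} Where $b=0$, Eqs.~\eqref{eq:ray} and \eqref{eq:HJ} imply
\begin{equation}
-\partial_EQ\,R_0^2+(GR_0R_0')'=\left[(\sqrt G\,R_0)'\right]^2 .
\label{eq:square}
\end{equation}
We choose the potential so that the right-hand side vanishes. Using $T\ge E_c$ as a parameter, set
\begin{align}
R_0&=d\sqrt{G(E_c)/G(T)},\qquad v=\exp\int_{E_c}^T\frac{2qG}{G_T}\,dT,\nonumber\\
z&=d+\int_{E_c}^T\frac1v\,\frac{dR_0}{dT}\,dT .
\end{align}
Since $G_T<0$, the coordinate $z$ increases with $T$ and $0<v\le1$. Differentiation gives $R_0'=v$ and $R_0''=-qV'^2R_0$, with the correct values at $z=d$. For $\nu=0$ this profile is Eq.~\eqref{eq:profile}.

We stop the acceleration at $T=T_f$. By Eq.~\eqref{eq:square} it contributes $G(E_c)d-GR_0v$ to $\Theta(E_c)C$, with the last term evaluated at $T_f$. There we place a thin solenoid that reverses the slope of $R_0$, so that $R_0$ vanishes at a later point $z_1$. It contributes $2\Theta R_0v\le4GR_0v$. Now
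\begin{equation}
GR_0v\le d\sqrt{G(E_c)G(T_f)}\longrightarrow0\qquad(T_f\to\infty).
\end{equation}
Hence $C\to cd$, with $c$ evaluated at the injection energy. Smoothing the fields changes $C$ and the simple zero $z_1$ arbitrarily little. This step is a minimization of a first-order chromatic coefficient, a classical type of problem \cite{Tretner,Preikszas}, and we claim no priority for it.

\textit{Rear section.} A homogeneous solenoid of length $\Delta z$ and wave number $k=b/p_f$ acts backward as
\begin{equation}
N\mapsto\frac{N+k^{-1}\tan k\Delta z}{1-Nk\tan k\Delta z}.
\end{equation}
We choose $\Delta z$ so that $k\Delta z=\pi+(\omega x+\omega_1)/\tau_c+\mathcal O(\tau_c^{-2})$. The slope $\omega=\pi\Theta(T_f)/\Theta(E_c)$ is positive, and the real constant $\omega_1$ is arbitrary.

If $k(E_c)=k_0$ is independent of $\tau_c$, then in the limit this solenoid adds $-i\mu(\omega x+\omega_1)/(k_0d)$ to $\tilde Z$. If $k(E_c)=k_0\tau_c^2$, it adds $-ik_0d(\omega x+\omega_1)/\mu$ to $1/\tilde Z$. A final solenoid with $k(E_c)=k_0\tau_c$ supplies the constant $\tilde Z=\mu/(k_0d)$. Thus $\tilde Z(z_1)$ can be made to converge to any fraction \eqref{eq:ladder}. The convergence is uniform for bounded $x$, because every partial fraction is finite and has a positive real part.

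Now let $\int_I\xi_0\,dx<\pi/c$. Extend $\xi_0$ to a function of compact support that still obeys this inequality. Appendix~\ref{app:ladder} provides an approximating fraction with $\alpha_1>2c$. Choose a front section with $2C/d<\alpha_1$. Let the rear section realize the same fraction with $\alpha_1$ replaced by $\alpha_1-2C/d$. By Eq.~\eqref{eq:front}, $Z$ converges to the required fraction. For each $\tau_c$ we smooth the edges and taper the last field to $b_f$, as in Sec.~\ref{sec:mag}. The case $\int_I\xi_0\,dx=\pi/c$ follows by scaling $\xi_0$ down slightly. This completes the proof of Eq.~\eqref{eq:sumacc} and its converse.

\end{document}
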